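\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\BG}{\mathcal{B}(G)}
\newcommand{\BlG}{\mathcal{B}_{k}(G)}
\newcommand{\BuG}{\mathcal{B}_{\geq k}(G)}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\s}{\,|\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\setlist[enumerate]{label=\textup{(\alph*)}, itemsep=0pt}

\title{A short proof of reconstruction from the Bell colouring graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Bell colouring graph} $\BG$ has a vertex for each partition of a graph $G$ into independent sets, and joins two partitions when they differ in the placement of one vertex. Hearn proved that $\BG$ determines $G$ apart from its universal vertices. We give a short, self-contained proof. Its main step is to show that the first of the five conditions in Hearn's argument already identifies the partition into singletons, up to an automorphism of $\BG$. We also shorten the proofs of Hearn's reconstruction theorems for partitions with at least $k$ parts and with at most $k$ parts.
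\end{abstract}

\section{Introduction and main results}

Let $G$ be a finite simple graph, with chromatic number $\chi(G)$ and maximum degree $\Delta(G)$. By a \emph{partition} we always mean a partition of $V(G)$ into non-empty independent sets. These partitions are the vertices of the \emph{Bell colouring graph} $\BG$. Two distinct partitions are adjacent if they have the same restriction to $V(G)\setminus\{v\}$ for some vertex $v$; see Haas~\cite{Haas} and Finbow and MacGillivray~\cite{FM}. We write $\BlG$ and $\BuG$ for the subgraphs induced by the partitions with at most $k$ parts and with at least $k$ parts. A vertex of $G$ is \emph{universal} if it is adjacent to all the others.

This paper gives simpler proofs of the following results of Hearn~\cite{Hearn}. In each of them the input is an unlabelled graph, and neither $n$ nor $k$ is supplied.

\begin{theorem}[Hearn]\label{thm:main}
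If $G$ has no universal vertex, then $\BG$ determines $G$.
\end{theorem}

\begin{theorem}[Hearn]\label{thm:lower}
If $G$ has $n$ vertices, $\Delta(G)<\frac19 n-\frac13$, and $k>\chi(G)$, then $\BlG$ determines $G$.
\end{theorem}

\begin{theorem}[Hearn]\label{thm:upper}
If $G$ has $n$ vertices, none of them universal, and $k\leq n-2$, then $\BuG$ determines $G$.
\end{theorem}

Write $G'$ for $G$ with its universal vertices deleted. We prove Theorems~\ref{thm:main} and~\ref{thm:upper} in the following complete forms, which are also from~\cite{Hearn}.

\begin{theorem}[Hearn]\label{thm:mainfull}
For any graphs $G_1$ and $G_2$, we have $\B(G_1)\cong\B(G_2)$ if and only if $G_1'\cong G_2'$.
\end{theorem}

\begin{theorem}[Hearn]\label{thm:upperfull}
For $i=1,2$, let $G_i$ have $n_i$ vertices and let $k_i\leq n_i-2$. Then $\B_{\geq k_1}(G_1)\cong\B_{\geq k_2}(G_2)$ precisely when $G_1'\cong G_2'$ and, in addition, either $n_1-k_1=n_2-k_2$ or $k_i\leq\chi(G_i)$ for both $i$.
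\end{theorem}

For colourings with labelled colours, reconstruction was established by Hogan et al.~\cite{HSTT} when the number of colours is large, and by Berthe et al.~\cite{Berthe} and Asgarli, Krehbiel and Levinson~\cite{AKL} when it exceeds $\chi(G)$. Asgarli, Krehbiel and MacLean~\cite{AKM} recovered $G'$ from a multigraph version of $\BG$. They use the parallel edges to locate the partition $P^*$ into singletons, up to an automorphism, and then read off $G'$ near $P^*$.

Hearn's proof of Theorem~\ref{thm:main}, the only earlier one we know of, does not locate $P^*$. It works with the vertices satisfying five conditions, three of which are successive maximisations, and analyses their neighbourhoods directly. We show that the first condition is enough. Given two distinct non-adjacent neighbours of a vertex $P$, a \emph{completion} of this pair is a common neighbour outside the closed neighbourhood $N[P]$. Call $P$ \emph{good} if every such pair has exactly one completion, and this completion is adjacent to no third neighbour of $P$. This is Property~1 of~\cite[Definition~2.1]{Hearn}.

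\begin{theorem}\label{thm:orbit}
A vertex of $\BG$ is good if and only if it is the image of $P^*$ under an automorphism of $\BG$.
\end{theorem}

So the strategy of~\cite{AKM} works without parallel edges. For Theorems~\ref{thm:main} and~\ref{thm:mainfull}, this removes the other four conditions of~\cite{Hearn}, the comparison of degrees, and the analysis of five types of neighbour and the triangles they form. Our proofs use no result from the papers above. We do borrow ideas from them, and we identify these at the start of each proof section.

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:upper}, \ref{thm:mainfull}, \ref{thm:upperfull}, and~\ref{thm:orbit}}\label{sec:main}

Fix a graph $G$ on $n$ vertices and let $H$ be its complement, so that every part of a partition is a clique of $H$. Let $\B=\BuG$ with $k\leq n-2$. We allow $k=-\infty$, which gives $\B=\BG$.

We write $|P|$ for the number of parts of $P$, and $P(v)$ for the part containing $v$. A part is \emph{large} if it has at least two vertices, and $v$ is a \emph{singleton} if $P(v)=\{v\}$. Two partitions \emph{agree off $v$} if they have the same restriction to $V(G)\setminus\{v\}$. If they are also distinct, each is obtained from the other by \emph{moving} $v$. A \emph{split} moves a vertex out of a large part and makes it a singleton. A move changes the number of parts by at most one, and only a split increases it. Notation such as $uv\s w$ lists the parts under discussion, here $\{u,v\}$ and $\{w\}$, with all other parts left unchanged.

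Let $P\sd Q\subseteq E(H)$ be the set of pairs that share a part in exactly one of $P$ and $Q$. All our adjacency checks use the following restatement of the definitions.

\begin{observation}\label{obs:star}
Partitions $P$ and $Q$ agree off $v$ if and only if every pair in $P\sd Q$ contains $v$. In particular, if $P\sd Q$ contains two disjoint pairs, then $Q\notin N[P]$. If some partition agrees with $P$ off $a$ and with $Q$ off $b$, then $\{a,b\}$ meets every pair in $P\sd Q$.
\end{observation}

Finally, $\Nb(P)$ is the subgraph induced by the set $N(P)$ of neighbours of $P$. A triangle of $\Nb(P)$ is \emph{capped} if its vertices have a common neighbour outside $N[P]$.

\subsection{Proof overview}

We first check that $P^*$ is good and that $G'$ can be read off near $P^*$, using capped triangles as in~\cite{Hearn}. We then show that a good vertex of $\BG$ can differ from $P^*$ only on components of $H$ that are triangles or trees of diameter at most three. On each such component a transposition of two partitions removes the difference. This proves Theorems~\ref{thm:main}, \ref{thm:mainfull}, and~\ref{thm:orbit}. Subsection~\ref{sub:upper} adds what is needed for $\BuG$.

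The central step is Lemma~\ref{lem:structure}. The configurations in its parts (a), (c), and (d) appear in~\cite[Lemmas~2.6, 2.8, and~2.10]{Hearn}. The gain comes from applying the first of them to \emph{every} edge of $H$ between large parts, and from part (b), which treats parts of size three using goodness alone.

\subsection{The structure of $\B$ near $P^*$}

For $e\in E(H)$, let $P_e$ be the partition whose only large part is $e$. Recall that the \emph{line graph} $L(H)$ has vertex set $E(H)$, with two edges adjacent when they meet.

\begin{lemma}\label{lem:base}
The partition $P^*$ is good. The map $e\mapsto P_e$ is an isomorphism from $L(H)$ to $\Nb(P^*)$, under which the triangles of $H$ correspond exactly to the capped triangles.
\end{lemma}

\begin{proof}
The neighbours of $P^*$ are the partitions with $n-1$ parts, that is, the $P_e$. Since $P_e\sd P_f=\{e,f\}$ for $e\neq f$, the map is an isomorphism.

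A vertex $R\notin N[P^*]$ with a neighbour in $N(P^*)$ has $n-2$ parts, and its neighbours in $N(P^*)$ are its splits. There are two possibilities. Either the large parts of $R$ are two disjoint edges $e,f$, and its splits are $P_e,P_f$; or its only large part is a triangle of $H$ with edges $e,f,g$, and its splits are $P_e,P_f,P_g$. As $k\leq n-2$, each pair of disjoint edges and each triangle of $H$ arises from exactly one $R\in V(\B)$. Both remaining claims follow.
\end{proof}

The next observation is the familiar way of recovering vertices as stars of edges, which goes back to Whitney~\cite{Whitney}.

\begin{observation}\label{obs:read}
If we know $L(H)$, and which of its triangles come from triangles of $H$, then we can determine $G'$.
\end{observation}

\begin{proof}
Pairwise intersecting edges have a common vertex unless they are the three edges of a triangle. So we know which sets of edges of $H$ have a common vertex. The maximal such sets with at least two members are the sets $\{e:v\in e\}$, one for each vertex $v$ of degree at least two. This gives those vertices and their incidences with edges. Every remaining end of an edge is a separate vertex of degree one. We have recovered $H$ without its isolated vertices, which is the complement of $G'$.
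\end{proof}

\subsection{The structure of good partitions}

\begin{lemma}\label{lem:structure}
Let $P$ be a good vertex of $\B$.
\begin{enumerate}
\item Every part has size at most three, and no edge of $H$ joins two different large parts.
\item Every part of size three is a component of $H$.
\item No singleton has $H$-neighbours in two different large parts.
\item If $|P|>k$, then a singleton with an $H$-neighbour in a large part has degree one in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If either claim fails, there are four distinct vertices $u,u',v,v'$ with $u'\in P(u)$, $v'\in P(v)$, and $uv\in E(H)$. Let $Q$ and $Q'$ be obtained from $P$ by splitting $u$ and $v$ respectively. They differ on $uu'$ and $vv'$, so they are non-adjacent. Now remove both $u$ and $v$ from their parts in $P$, and put them back either as two singletons or as the part $\{u,v\}$. Both resulting partitions are adjacent to $Q$ and $Q'$, and both differ from $P$ on $uu'$ and $vv'$. So $Q,Q'$ have two completions, a contradiction.

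(b) Suppose that $\{a,b,v\}$ is a part and that $vw\in E(H)$ for some $w$ outside it. By (a), $w$ is a singleton. Consider
\[
P=abv\s w,\qquad Q=ab\s vw,\qquad Q'=av\s b\s w,\qquad R=a\s b\s vw.
\]
Both $Q\sd Q'$ and $P\sd R$ contain $ab$ and $vw$, so $Q,Q'$ are non-adjacent neighbours of $P$ with completion $R$. But $R$ is also adjacent to the third neighbour $bv\s a\s w$ of $P$.

(c) Suppose that a singleton $w$ has $H$-neighbours $v$ and $x$ in different large parts. These parts have size two by (a) and (b). Consider
\[
P=uv\s w\s xy,\qquad Q=u\s vw\s xy,\qquad Q'=uv\s wx\s y.
\]
Here $Q\sd Q'=\{uv,vw,wx,xy\}$, so $Q,Q'$ are non-adjacent and must have a completion $R$. The only set of at most two vertices meeting all four pairs is $\{v,x\}$. If $R$ agreed with $Q$ off $v$, it would lie in $N[P]$. Hence $R$ agrees with $Q$ off $x$ and with $Q'$ off $v$. Then $R(w)$ contains both $v$ and $x$, so $vx\in E(H)$, contrary to (a).

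(d) Suppose that a singleton $w$ has an $H$-neighbour $v$ in a large part, and another $H$-neighbour $x$. By (a) and (b) we may write $P(v)=\{u,v\}$, and by (c) either $x=u$ or $x$ is a singleton. Since $|P|>k$, all partitions below belong to $\B$.

If $x=u$, then $P=uv\s w$ has the neighbours $uvw$ and $u\s v\s w$. Their numbers of parts differ by two, so they are non-adjacent, and any path of length two from the first to the second consists of two splits. Its middle vertex is $uv\s w$, $uw\s v$, or $vw\s u$. These all lie in $N[P]$, so there is no completion, a contradiction.

If $x$ is a singleton, consider
\[
P=uv\s w\s x,\qquad Q=uv\s wx,\qquad Q'=u\s v\s w\s x,\qquad R=u\s v\s wx.
\]
We have $Q\sd Q'=P\sd R=\{uv,wx\}$, so $R$ is a completion of $Q,Q'$. But $R$ is also adjacent to the third neighbour $u\s vw\s x$ of $P$.
\end{proof}

A partition of $G$ amounts to a choice of one partition of $G[V(C)]$ for each component $C$ of $H$. Two partitions are adjacent exactly when they differ on one component only and are adjacent there. In other words, $\BG$ is the Cartesian product of the graphs $\B_C=\B(G[V(C)])$.

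\begin{lemma}\label{lem:auto}
If $P$ is a good vertex of $\B$ with $|P|>k$, then some automorphism of $\BG$ maps $P^*$ to $P$.
\end{lemma}

\begin{proof}
It suffices to find such an automorphism in each factor $\B_C$, so we restrict all partitions to a component $C$ of $H$. If $P$ has no large part in $C$, take the identity. Otherwise Lemma~\ref{lem:structure} leaves two cases.
\begin{itemize}[itemsep=0pt]
\item $C$ is a triangle and is a part of $P$. Then $N(P)$ and $N(P^*)$ both consist of the three partitions $P_e$.
\item $C$ consists of an edge $A$ and some pendant edges (possibly none) at its ends, and $P=P_A$. Every edge of $C$ meets $A$ and there is no triangle, so $N[P]$ and $N[P^*]$ both consist of $P^*$ and all the $P_e$.
\end{itemize}
In either case, exchanging $P$ with $P^*$ and fixing everything else is an automorphism of $\B_C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:mainfull}, and~\ref{thm:orbit}]
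Take $k=-\infty$. Automorphisms preserve goodness, so Lemmas~\ref{lem:base} and~\ref{lem:auto} give Theorem~\ref{thm:orbit}. To recover $G'$ from $\BG$, choose any good vertex. By Theorem~\ref{thm:orbit} we may treat it as $P^*$, and then Lemma~\ref{lem:base} and Observation~\ref{obs:read} yield $G'$. Conversely, a universal vertex is a singleton in every partition, so $\BG\cong\B(G')$.
\end{proof}

\subsection{Completing the proof of Theorems~\ref{thm:upper} and~\ref{thm:upperfull}}\label{sub:upper}

In $\BuG$ a good partition may have exactly $k$ parts, and then Lemma~\ref{lem:auto} does not apply. Here we keep two of the maximisations from~\cite{Hearn}: the degree and the number of capped triangles.

\begin{lemma}\label{lem:upper}
Let $P$ be a good vertex of $\B$ of degree at least $|E(H)|$. Then there is an isomorphism from $\Nb(P)$ to $L(H)$ that takes each capped triangle to the edge set of a triangle of $H$.
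\end{lemma}

\begin{proof}
If $|P|>k$, then $P$ has the same neighbours in $\B$ as in $\BG$, and a triangle capped in $\B$ is capped in $\BG$. So Lemmas~\ref{lem:auto} and~\ref{lem:base} give the result.

Suppose $|P|=k$. Then no singleton can be moved. By Lemma~\ref{lem:structure}(a) and~(b), the neighbours of $P$ are as follows, and we label each with an edge of $H$.
\begin{itemize}[itemsep=0pt]
\item A part of size three gives three splits. Label each with the pair that stays together.
\item A part $A$ of size two gives one split, labelled $A$. For every other edge $e$ meeting $A$, it also gives the partition in which $e$ replaces $A$ as a large part, labelled $e$.
\end{itemize}
The labels are distinct, and each meets a large part. By the degree assumption, every edge of $H$ is a label, so no edge joins two singletons. Lemma~\ref{lem:structure}(a) and~(c) now show that each component $C$ of $H$ with an edge contains exactly one large part $A$, which meets every edge of $C$.

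Neighbours with labels in different components are non-adjacent. A neighbour with label $e\in E(C)$ agrees with $P$ outside $C$ and restricts to $P_e$ on $C$, except that the split labelled $A$, when $|A|=2$, restricts to $P^*$. This split is adjacent to all the other neighbours labelled in $C$, just as $A$ meets all the other edges of $C$. So the labelling is an isomorphism onto $L(H)$.

A triangle of $\Nb(P)$ has its labels in one component $C$. If $|A|=3$, they form a triangle of $H$. Suppose $|A|=2$, and let $R$ be a common neighbour of the three vertices. By the product structure, $R$ agrees with $P$ outside $C$. Since $|R|\geq |P|$, it restricts on $C$ to $P^*$ or to some $P_e$. Thus $R\in N[P]$, and the triangle is not capped.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:upperfull}]
By Lemmas~\ref{lem:base} and~\ref{lem:upper}, the largest degree of a good vertex is $|E(H)|$, and $P^*$ attains it. Among the good vertices of largest degree, choose $P$ with the most capped triangles. It has at least as many as $P^*$, which has one for each triangle of $H$. So the isomorphism of Lemma~\ref{lem:upper} matches the capped triangles of $\Nb(P)$ with all the triangles of $H$, and Observation~\ref{obs:read} yields $G'$. This proves Theorem~\ref{thm:upper}, and shows that $G_1'\cong G_2'$ is necessary in Theorem~\ref{thm:upperfull}.

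Now suppose $G_1'\cong G_2'\cong F$, and put $m_i=n_i-k_i$. Deleting universal vertices identifies $\B_{\geq k_i}(G_i)$ with $\B_{\geq |V(F)|-m_i}(F)$. Partitions of $F$ exist with every number of parts from $\chi(F)$ to $|V(F)|$. Hence this graph grows strictly with $m_i$ until $m_i$ reaches $|V(F)|-\chi(F)=n_i-\chi(G_i)$, and equals $\B(F)$ from then on. The two graphs are therefore isomorphic exactly when $m_1=m_2$ or $k_i\leq\chi(G_i)$ for both $i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Write $\chi=\chi(G)$ and $\Delta=\Delta(G)$, and recall that $\chi\leq\Delta+1$. Assume that $n>9\Delta+3$ and $k>\chi$. We keep the notation of Section~\ref{sec:main}, with neighbourhoods and completions now taken in $\BlG$.

We follow the plan of~\cite[Section~3]{Hearn}, which adapts the candidate graphs of Berthe et al.~\cite{Berthe}. It starts from an optimal partition with no small parts and separates $k=\chi+1$ from larger $k$. We obtain that partition by a single count, and replace the case analysis of double-closed pairs in~\cite{Hearn} by counting completions. Lemma~\ref{lem:count}(a) uses the recolouring argument of~\cite{Berthe}. Unlike~\cite{Hearn}, we use the degree bound a second time, to tell the two ranges of $k$ apart.

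\begin{lemma}\label{lem:dagger}
There is a partition $P^\dagger$ with $\chi$ parts, all of size at least four.
\end{lemma}

\begin{proof}
Choose a partition with $\chi$ parts that maximises the sum of $\min\{|A|,4\}$ over its parts $A$. Suppose some part $A$ has size at most three. At most $3+3\Delta$ vertices lie in $A$ or have a $G$-neighbour in $A$. At most $4(\chi-1)\leq4\Delta$ vertices lie in other parts of size at most four. Since $n>7\Delta+3$, some vertex in a part of size at least five can be moved to $A$. This increases the sum, a contradiction.
\end{proof}

Let $N_v(P)$ be the set of neighbours of $P$ obtained by moving $v$. These $n$ sets are cliques covering $N(P)$, so $\Nb(P)$ has at most $n$ components. Call $P$ a \emph{candidate} if there are exactly $n$; the components are then the sets $N_v(P)$.

The partition $P^\dagger$ is a candidate. Each $N_v(P^\dagger)$ contains a split, as $k>\chi$. Given $u\neq v$, choose $u'\in P^\dagger(u)$ and $v'\in P^\dagger(v)$ with $u,u',v,v'$ distinct. Every member of $N_u(P^\dagger)$ differs from every member of $N_v(P^\dagger)$ on both $uu'$ and $vv'$, so the two are distinct and non-adjacent. It follows that we can find $n$, and all the candidates, by maximising the number of components of $\Nb(P)$.

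\begin{lemma}\label{lem:count}
Let $P$ be a candidate, let $u\neq v$, and let $c$ be the number of completions of a pair $Q\in N_u(P)$, $Q'\in N_v(P)$.
\begin{enumerate}
\item If $uv\notin E(G)$, then $c\geq1$.
\item If $uv\in E(G)$, then $c\leq1$. If also $k=\chi+1$ and $Q,Q'$ are splits of $P$, then $c=0$.
\item If $|P(u)|\geq5$ and $k=\chi+1$, then $c\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Q$ and $Q'$ lie in different components of $\Nb(P)$, every common neighbour other than $P$ is a completion. Let $X$ be the union of $P(u)$ and the part of $P$, if any, that $u$ joins to form $Q$. Then $P\sd Q=\{ux:x\in X\setminus\{u\}\}$. Define $Y$ in the same way for $v$ and $Q'$. We have $|X|\geq3$, since $X=\{u,x\}$ would put $Q$ in $N_x(P)$ as well as $N_u(P)$. Likewise $|Y|\geq3$.

For (a), represent $P$ by a colouring from a palette of $k$ colours. Then $Q$ arises by recolouring $u$, and $Q'$ by recolouring $v$, where a split takes an unused colour. Making both changes gives a proper colouring, as $uv\notin E(G)$. Its partition $R$ agrees with $Q$ off $v$ and with $Q'$ off $u$. Since $Q'\notin N[Q]$, it is a common neighbour of $Q$ and $Q'$. It differs from $P$ on $ux$ for any $x\in X\setminus\{u,v\}$, so it is a completion.

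For (b) and (c), put $X_0=X\setminus\{u,v\}$ and $Y_0=Y\setminus\{u,v\}$. We claim that
\begin{equation}\label{eq:sizes}
|X_0|\geq2,\qquad |Y_0|\geq2,\qquad |X_0\cup Y_0|\geq3.
\end{equation}
In (c) this holds because $X$ contains $P(u)$, while $Y$ either contains $P(u)$ or omits $u$. In (b) we have $v\notin X$ and $u\notin Y$, so \eqref{eq:sizes} can fail only if $X=\{u,x,y\}$ and $Y=\{v,x,y\}$. Then $\{u\}=X\setminus Y$ is a part of $P$, and $Q$ adds $u$ to the part $\{x,y\}$. But now $ux\s y\in N_x(P)$ is adjacent to $uy\s x\in N_y(P)$, which is impossible for a candidate. This proves~\eqref{eq:sizes}.

Let $R$ be a completion, agreeing with $Q$ off $a$ and with $Q'$ off $b$. The set $\{a,b\}$ meets every pair in $Q\sd Q'$, including $ux$ for $x\in X_0$ and $vy$ for $y\in Y_0$. If it omitted $u$, it would equal $X_0$, hence omit $v$, and hence equal $Y_0$, contrary to~\eqref{eq:sizes}. By symmetry, $\{a,b\}=\{u,v\}$. Also $a\neq u$, because $R\notin N[P]$. So $R$ agrees with $Q$ off $v$ and with $Q'$ off $u$, which determines $R$ on every pair except $uv$.

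If $u$ and $v$ are both singletons of $R$, then $R$ arises from $P$ by making first $u$ and then $v$ a singleton. As $R\notin N[P]$, both steps are splits, so
\begin{equation}\label{eq:two}
k\geq|R|=|P|+2\geq\chi+2.
\end{equation}
Two distinct completions would differ only on $uv$, so one would have the part $\{u,v\}$ and the other the singletons $u$ and $v$. The former is impossible in (b), and the latter is impossible in (c) by~\eqref{eq:two}. Finally, if $uv\in E(G)$ and $Q,Q'$ are splits, then $u$ and $v$ are singletons of any completion. So by~\eqref{eq:two} there is none when $k=\chi+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We already know $n$. If $n\leq8$, then $\Delta=0$ and $G$ is edgeless. So assume $n\geq9$. Together with $n>9\Delta+3$, this gives $n>4\Delta+8\geq4(\chi+1)$.

For each candidate $P$, define two graphs whose vertices are the components of $\Nb(P)$. Join two components in $G_P^-$ if some pair of partitions, one from each, has no completion. Join them in $G_P^+$ if every such pair has at most one completion. Identifying $N_v(P)$ with $v$, Lemma~\ref{lem:count}(a) and~(b) give
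\[
G_P^-\subseteq G\subseteq G_P^+.
\]

Suppose $k\geq\chi+2$. For $uv\in E(H)$, the splits of $u$ and $v$ from $P^\dagger$ have the two completions constructed in the proof of Lemma~\ref{lem:structure}(a), each with at most $\chi+2$ parts. So $G_{P^\dagger}^+=G$, and this graph has no universal vertex.

Suppose $k=\chi+1$. Then $G_{P^\dagger}^-=G$ by Lemma~\ref{lem:count}(b). Moreover $n>4k$, so every candidate $P$ has a part of size at least five. By Lemma~\ref{lem:count}(c), the vertices of that part are universal in $G_P^+$.

We can therefore recover $G$ as follows. If some $G_P^+$ has no universal vertex, take a graph $G_P^+$ with the fewest edges. Otherwise take a graph $G_P^-$ with the most edges.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKL}
S.~Asgarli, S.~Krehbiel, and H.~W.~Levinson.
Coloring graphs as complete graph invariants.
arXiv:2504.20978, 2025.

\bibitem{AKM}
S.~Asgarli, S.~Krehbiel, and S.~MacLean.
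Bell coloring graphs: realizability and reconstruction.
arXiv:2512.10177, 2025.

\bibitem{Berthe}
G.~Berthe, C.~Brosse, B.~Hearn, J.~van den Heuvel, P.~Hoppenot, and T.~Pierron.
Determining a graph from its reconfiguration graph.
arXiv:2504.19783, 2025.

\bibitem{FM}
S.~Finbow and G.~MacGillivray.
Hamiltonicity of Bell and Stirling colour graphs.
arXiv:2512.13864, 2025.

\bibitem{Haas}
R.~Haas.
The canonical coloring graph of trees and cycles.
\emph{Ars Mathematica Contemporanea} 5 (2012), 149--157.

\bibitem{Hearn}
B.~Hearn.
Reconstructing a graph from its Bell colouring graph.
arXiv:2604.13005, 2026.

\bibitem{HSTT}
E.~Hogan, A.~Scott, Y.~Tamitegama, and J.~Tan.
A note on graphs of $k$-colourings. 2024.
\url{https://people.maths.ox.ac.uk/scott/Papers/colgraphs.pdf}.

\bibitem{Whitney}
H.~Whitney.
Congruent graphs and the connectivity of graphs.
\emph{American Journal of Mathematics} 54 (1932), 150--168.

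\end{thebibliography}

\end{document}
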